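\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=64pt]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Block permanents with arbitrarily many blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Marcus's block-permanent inequality, with its equality case, for every block size at least ten and every number of blocks. Earlier results needed the block size to grow with the number of blocks. The idea is that a smallest counterexample can only have small overlaps between its blocks, and that small overlaps can be added up. Block sizes two to nine remain open.
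\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

We compare two permanents of a block matrix by estimates that do not see the number of blocks.

\subsection{The question}

Let $A=(A_{ij})_{i,j=1}^m$ be a complex Hermitian positive semidefinite matrix with blocks of size $k\times k$, and let $G=(\per A_{ij})_{i,j=1}^m$. Marcus's conjecture \cite[Conjecture~9]{MM} says that $\per A\ge\per G$. It also says that, for positive definite $A_{ii}$, only block diagonal matrices give equality.

\begin{theorem}\label{thm:main}
Let $k\ge10$ and let $m$ be arbitrary. Then $\per A\ge\per G$. If the diagonal entries of $A$ are positive, then equality holds if and only if $A_{ij}=0$ for all $i\ne j$.
\end{theorem}

\begin{example}\label{ex:chollet}
Suppose that every block is diagonal. After reordering, $A$ is a direct sum of $k$ positive semidefinite matrices $B_1,\dots,B_k$, and $G$ is their entrywise product. The conjecture then reads
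\[
\per B_1\cdots\per B_k\ \ge\ \per(B_1\circ\dots\circ B_k).
\]
For $k=2$ this special case is already Chollet's inequality.
\end{example}

\begin{remark}
We do not prove the whole conjecture. The case $k=1$ is trivial, so what remains is $2\le k\le9$. For $3\le k\le9$ we prove a weaker inequality, again for all $m$, in Section~\ref{sec:limits}.
\end{remark}

\subsection{How does the number of blocks drop out?}

Let $z$ be a standard complex Gaussian vector in $\C^d$. For polynomials put $\langle P,Q\rangle=\E\,\overline{P(z)}Q(z)$. The monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. For linear forms Wick's formula gives
\begin{equation}\label{eq:wick}
\langle\ell_1\cdots\ell_n,\ell_1'\cdots\ell_n'\rangle=\per\big(\langle\ell_p,\ell_q'\rangle\big)_{p,q=1}^n .
\end{equation}

\begin{definition}[Packets and overlaps]
Borrowing two words from \cite{Tu}, a \emph{packet} is a polynomial of norm one that is a product of $k$ linear forms, its \emph{atoms}. Packets $F_i$, $i\in I$, have \emph{overlaps} $g_{ij}=\langle F_i,F_j\rangle$. For $J\subset I$ put
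\[
N(J)=\Big\|\prod_{j\in J}F_j\Big\|^2,\qquad H(J)=\per(g_{ij})_{i,j\in J},
\]
with $N(\varnothing)=H(\varnothing)=1$. The packets are \emph{separated} if atoms of different packets are orthogonal.
\end{definition}

\begin{lemma}\label{lem:dictionary}
Theorem~\ref{thm:main} follows if, for $k\ge10$, one has $N(I)>H(I)$ for all packets that are not separated.
\end{lemma}

\begin{proof}
If $A$ has a zero on the diagonal, then both $A$ and $G$ have a zero row. Otherwise choose nonzero linear forms with Gram matrix $A$, multiply the forms of block $i$, and normalize the product to a packet $F_i$. By \eqref{eq:wick}, $\per A$ and $\per G$ are $N(I)$ and $H(I)$ multiplied by $\prod_i\per A_{ii}>0$. The packets are separated exactly when $A$ is block diagonal, and then $N(I)=H(I)=1$.
\end{proof}

\begin{example}[A center with many leaves]\label{ex:leaves}
Binary forms split into linear factors, so
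\[
F_0=\frac{z_0^k}{\sqrt{k!}},\qquad F_j=\frac{\varepsilon z_0^k+\sqrt{1-\varepsilon^2}\,z_j^k}{\sqrt{k!}}\quad(1\le j\le n)
\]
are packets. As $\varepsilon\to0$ we have $H(I)=1+n\varepsilon^2+O(\varepsilon^4)$. Cutting the product into pairs only gives $N(I)\ge1+(\binom{2k}k-1)\varepsilon^2+O(\varepsilon^4)$, because the center can be paired just once. This is too little for large $n$.
\end{example}

We therefore use three lower bounds for $N$. The first is for one pair. The second is for many packets that all overlap a common center, and it grows exponentially in their number. In a smallest counterexample these two bounds force all overlaps to be small, and even their row sums. The third bound then adds up the contributions of all pairs at once, which is what Example~\ref{ex:leaves} asks for.

\subsection{Earlier work}

Lieb \cite{Lieb} settled $m=2$. Pate \cite{Pate} treated real matrices when $k$ is large in terms of $m$. The closest work is Tubbenhauer's \cite{Tu}. It proves the inequality for $m\le4$, for $m=5$ and $k\ge3$, and whenever
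\[
2^k-1\ge\frac{m(m-1)(2m-1)}{6\lfloor m/2\rfloor}.
\]
At $k=10$ this bound allows $m\le39$. For $k=2$ and $m\le4$, Prabha and Pattekar \cite{PP} prove gap estimates and the equality case. They also report announcements by Yi, Gill and Bu for three $2\times2$ blocks, and by Petkov for five and six. For each fixed $k\ge2$, these results cover finitely many $m$.

Marcus's inequality is an instance of Lieb's permanental dominance conjecture, see \cite{Wanless}. Sra \cite{Sra} has announced the latter for ordinary immanants, which does not include the subgroup $S_k\wr S_m$ needed here. Zhang \cite{Zhang} recently proved Chollet's inequality, and reports an earlier computer-assisted claim by Liu.

Several of our tools come from elsewhere. The cut identity is classical \cite{Neuberger,Reznick}, and the pair bound is from \cite[Section~7.1]{Tu}. Testing a smallest counterexample with Lieb's inequality and the Cauchy--Schwarz inequality follows \cite[Lemma~2.2]{Zhang}. Replacing a factor by a positive function with plurisubharmonic logarithm follows the idea of \cite[Lemma~3.1]{Zhang}; compare also \cite{BCE}. Evaluation at a Gaussian point is the rounding step of \cite{AGOS}. Apart from Wick's formula, the only result we quote without proof is the inequality \eqref{eq:CLL} of Carlen, Lieb and Loss.

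\subsection{Organization of the paper}

Section~\ref{sec:cut} contains the pair bound and the upper bounds for $H$. Section~\ref{sec:star} treats many packets around one center, and Section~\ref{sec:small} adds up small overlaps. These two sections are independent. We combine them in Section~\ref{sec:minimal}. Section~\ref{sec:limits} is about $k\le9$, and the scalar estimates are in Appendix~\ref{sec:scalar}.

Throughout, $k\ge2$, $b=2^k-1$, and $\gamma$ is Euler's constant. We write $J-i$ for $J\setminus\{i\}$ and $N(ij)$ for $N(\{i,j\})$. The overlaps are measured by
\[
\delta=\max_{i\ne j}|g_{ij}|,\qquad r=\max_i\sum_{j\ne i}|g_{ij}|,\qquad \sigma=\max_i\sum_{j\ne i}|g_{ij}|^2\le r\delta .
\]

\section{Cutting off a packet}\label{sec:cut}

\subsection{The cut identity}

The adjoint $P^\dagger$ of multiplication by $P$ is obtained by conjugating the coefficients of $P$ and replacing $z_p$ by $\partial_p$. For the linear form $v^*z$ it is $\partial_v=\sum_pv_p\partial_p$.

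\begin{definition}[Density]
The \emph{density} of a polynomial $P$ is the positive semidefinite matrix $\rho_P=(\langle\partial_pP,\partial_qP\rangle)_{p,q}$. Thus $v^*\rho_Pv=\|\partial_vP\|^2$. We write $\rho_i$ for the density of $F_i$.
\end{definition}

Euler's identity gives $\tr\rho_i=k$. A product of nonzero linear forms is constant along $v$ exactly when every factor is. Hence the image of $\rho_i$ is spanned by the vectors $u$ for which $u^*z$ is an atom of $F_i$. In particular, $\rho_i$ has rank at most $k$.

\begin{lemma}[Cut identity]\label{lem:cut}
Let $F$ be homogeneous of degree $e\ge1$ and let $T$ be a polynomial. Then
\[
\|FT\|^2=\sum_{n=0}^et_n(F,T),\qquad t_n(F,T)=\sum_{|\alpha|=e-n}\frac1{\alpha!}\big\|(\partial^\alpha F)^\dagger T\big\|^2 .
\]
Moreover, $t_0=\|F\|^2\|T\|^2$ and $t_1=\tr(\rho_F\rho_T)$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $F^\dagger(FT)=\sum_\alpha\frac1{\alpha!}(\partial^\alpha F)\,(\partial^\alpha F)^\dagger T$. Pair this with $T$. For $|\alpha|=e$ the derivative $\partial^\alpha F$ is a constant, and for $|\alpha|=e-1$ it is $\sum_p(\partial^\alpha\partial_pF)z_p$. Now use $\langle P,Q\rangle=\sum_\alpha\overline{\partial^\alpha P(0)}\,\partial^\alpha Q(0)/\alpha!$.
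\end{proof}

Keeping only $t_0$ gives Lieb's inequality
\begin{equation}\label{eq:lieb}
N(I)\ge N(J)\,N(I\setminus J).
\end{equation}

\subsection{Two packets}

Expand $(\partial^\alpha F_i)^\dagger F_j$ in the orthonormal basis $z^\beta/\sqrt{\beta!}$. This gives
\begin{equation}\label{eq:tn}
t_n(F_i,F_j)=\sum_{|\alpha|=|\beta|=k-n}\frac{|\langle\partial^\alpha F_i,\partial^\beta F_j\rangle|^2}{\alpha!\,\beta!}.
\end{equation}

\begin{lemma}[Pair bound, \cite{Tu}]\label{lem:pair}
For $i\ne j$ we have $N(ij)\ge1+b|g_{ij}|^2$. If $N(ij)=1$, then $F_i$ and $F_j$ are separated.
\end{lemma}

\begin{proof}
By \eqref{eq:tn}, $t_n$ is the squared Frobenius norm of the matrix with entries $\langle\partial^\alpha F_i,\partial^\beta F_j\rangle/\sqrt{\alpha!\beta!}$. Its trace is $\binom kng_{ij}$ by Euler's identity. Its rank is at most $\binom kn$, since each $\partial^\alpha F_i$ lies in the span of the products of $n$ of the atoms. Hence $t_n\ge\binom kn|g_{ij}|^2$. Sum over $n\ge1$. If $N(ij)=1$, then $t_1=\tr(\rho_i\rho_j)=0$, so the images of the two densities are orthogonal.
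\end{proof}

\subsection{Deleting one label}

The next lemma only uses that $(g_{ij})$ is positive semidefinite with unit diagonal.

\begin{lemma}[Cost of one label]\label{lem:delete}
Let $i\in J\subset I$.
\begin{enumerate}
\item We have
\[
0\le H(J)-H(J-i)\le\Big(\sum_{j\in J-i}|g_{ij}|\sqrt{H(J-i-j)}\Big)^2 .
\]
In particular, $1\le H(J-i)\le H(J)\le(1+r^2)H(J-i)$.
\item If $r<1$, then $H(J)\le\big(1+\frac1{1-r}\sum_{j\in J-i}|g_{ij}|^2\big)H(J-i)$. In particular,
\begin{equation}\label{eq:Hsmall}
\log H(I)\le\frac1{1-r}\sum_{i<j}|g_{ij}|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear forms $Y_j$ with Gram matrix $(g_{ij})$ and put $T=\prod_{j\in J-i}Y_j$. By \eqref{eq:wick} and Lemma~\ref{lem:cut},
\[
H(J)=\|Y_iT\|^2=H(J-i)+\|Y_i^\dagger T\|^2,\qquad Y_i^\dagger T=\sum_{j\in J-i}g_{ij}\,T/Y_j .
\]
The triangle inequality gives (a).

For (b), sort the permutations of $J$ by their cycle through $i$. The labels outside this cycle contribute a factor between $0$ and $H(J-i)$. Let $B$ be the matrix $(|g_{jl}|)_{j,l\in J}$ with its diagonal replaced by zeros. It is symmetric and has norm at most $r$. The cycles of length $n\ge2$ have total absolute weight at most $(B^n)_{ii}\le r^{n-2}\sum_{j\in J-i}|g_{ij}|^2$. Sum over $n$. For \eqref{eq:Hsmall}, delete the labels one after another.
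\end{proof}

\section{Many packets around one center}\label{sec:star}

\subsection{Evaluating at a random point}

Carlen, Lieb and Loss \cite{CLL} proved that every complex $k\times k$ matrix $M$ satisfies
\begin{equation}\label{eq:CLL}
|\per M|^2\le\frac{(k!)^2}{k^k}\prod_{q=1}^k\sum_{p=1}^k|M_{pq}|^2 .
\end{equation}
Put $C_k=e^{1+\gamma}(k!)^{2/k}/k$.

\begin{lemma}[Star bound]\label{lem:star}
Let $i\in I$ and let $J\subset I$ have $n\ge1$ elements, possibly including $i$. Then
\[
N(J)\ge\prod_{j\in J}\Big(\frac n{C_k}\Big)^k|g_{ij}|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that these overlaps are nonzero. Write $F_i=\lambda\prod_p u_p^*z$ with unit vectors $u_1,\dots,u_k$. The product has norm at least one by Lemma~\ref{lem:cut}, so $|\lambda|\le1$. Let $\ell_1,\dots,\ell_k$ be atoms with product $F_j$. Since $\langle u^*z,\ell\rangle=\ell(u)$, \eqref{eq:wick} and \eqref{eq:CLL} give
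\[
|g_{ij}|^2\le\frac{(k!)^2}{k^k}\prod_q\sum_p|\ell_q(u_p)|^2 .
\]
Take independent standard complex Gaussians $\xi_p$ and put $\zeta=\sqrt n\sum_p\xi_pu_p$. Then $\E|\zeta|^2=nk$. The variable $\ell_q(\zeta)$ is Gaussian of variance $n\sum_p|\ell_q(u_p)|^2$, and $\E\log|\xi_1|^2=-\gamma$. Therefore
\[
\E\log|F_j(\zeta)|^2\ge k\log n-k\gamma+\log\frac{k^k}{(k!)^2}+\log|g_{ij}|^2 .
\]
Every polynomial satisfies $|P(\zeta)|^2\le e^{|\zeta|^2}\|P\|^2$, by the Cauchy--Schwarz inequality on its coefficients. Apply this to $P=\prod_{j\in J}F_j$, take logarithms and average over $\zeta$.
\end{proof}

\begin{example}
For the leaves of Example~\ref{ex:leaves} the bound is exponentially large once $n>2C_k\varepsilon^{-2/k}$. For $k\ge3$ and small $\varepsilon$ this happens long before the row sum $n\varepsilon$ of the center reaches one.
\end{example}

\subsection{Counting the neighbors}

An upper bound for $N$ now limits how many large overlaps one row can have. Put
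\[
y=b\delta^2,\qquad \hat r=\max_i\sum_{j\ne i}\frac{|g_{ij}|}{\sqrt{1+b|g_{ij}|^2}},\qquad
\phi(x)=\frac{20.2\,x^{1/10}-1}{\sqrt{1023}} .
\]

\begin{lemma}[Row sums]\label{lem:rows}
Let $k\ge10$ and $h\ge1$. Suppose that $N(J)\le h^{|J|}$ for all $J\subset I$.
\begin{enumerate}
\item We have $1+r\le1.01\,k\,h^{1/k}$.
\item If $h^{1/k}\le h_0^{1/10}$, for instance if $h\le h_0$, then $\hat r\le\phi(h_0/11)$.
\item If $h\le h_0$ and $y\le y_0$ with $0<y_0\le11h_0$, then $r\le\sqrt{y_0}\,\phi(h_0/y_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and put $c_j=|g_{ij}|^{2/k}$ for $j\in I$. For $x>0$, apply Lemma~\ref{lem:star} to $J=\{j:c_j>x\}$. If this set has $n\ge1$ elements, then
\begin{equation}\label{eq:logplus}
\sum_{j\in I}\log_+\frac{c_j}x\le n\log\frac{C_kh^{1/k}}{nx}\le\frac{C_kh^{1/k}}{ex}.
\end{equation}
The outer inequality is trivial if $J$ is empty.

Let $0<c\le1$ and put $u_j=\log(c/c_j)$. Let $\chi(u)=\sum_{l\ge1}\nu_l(l-u)_+$ be the function of Lemma~\ref{lem:majorant}, with $\chi(\infty)=0$. Multiply \eqref{eq:logplus} at $x=ce^{-l}$ by $\nu_l$ and sum over $l$. The label $j=i$ contributes at least one, since $u_i\le0$. Also $C_k<0.993k$ by Lemma~\ref{lem:ink}(a), and $1.0166\cdot0.993<1.01$. Thus
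\begin{equation}\label{eq:chi}
1+\sum_{j\ne i}\chi(u_j)\le1.01\,k\,h^{1/k}/c .
\end{equation}

For (a) take $c=1$. Then $|g_{ij}|=e^{-ku_j/2}\le\chi(u_j)$.

For (b) take $c=(11/b)^{1/k}$. Then $\sqrt b\,|g_{ij}|/\sqrt{1+b|g_{ij}|^2}=(1+e^{ku_j}/11)^{-1/2}\le\chi(u_j)$. As $b^{1/k}<2$, we get
\[
\hat r\le\big(2.02\,k\,h_0^{1/10}11^{-1/k}-1\big)/\sqrt b .
\]
The right side is largest at $k=10$, by Lemma~\ref{lem:ink}(b).

For (c) we may assume $\delta>0$. Take $c=\delta^{2/k}=(y/b)^{1/k}$. For $j\ne i$ we have $u_j\ge0$ and $|g_{ij}|/\delta=e^{-ku_j/2}\le\chi(u_j)$. Hence
\[
r\le\sqrt y\,\big(2.02\,k\,(h_0/y)^{1/k}-1\big)/\sqrt b .
\]
The right side increases with $y$ on $(0,11h_0]$. Replace $y$ by $y_0$ and use Lemma~\ref{lem:ink}(b) again.
\end{proof}

\section{Adding up small overlaps}\label{sec:small}

By Lemma~\ref{lem:cut}, one packet raises the squared norm of the remaining product by at least the trace of a product of two densities. We would like the density of the remaining product to dominate a sum with one term for each factor. We arrange this by softening some of the factors.

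\subsection{Softening a packet}

A \emph{weight} is a finite sum $W=\sum_a|T_a|^2$ with polynomials $T_a$. Products of weights are weights. The density $\rho_W=\sum_a\rho_{T_a}$ satisfies $v^*\rho_Wv=\E\,\partial_v\bar\partial_vW$.

\begin{definition}[Soft packet]
Let $\Theta_i$ be obtained from $\rho_i$ by replacing each eigenvalue $\lambda$ by $\min(\lambda,\frac1{4k})$. Then $0\preceq\Theta_i\preceq\rho_i$ and $\tr\Theta_i\le\frac14$. The \emph{soft packet} is the weight
\[
f_i(z)=1-\tr\Theta_i+z^*\Theta_iz .
\]
For disjoint $S,U\subset I$ put $W_{S,U}=\prod_{i\in S}f_i\prod_{j\in U}|F_j|^2$ and $Z(S,U)=\E\,W_{S,U}$.
\end{definition}

\begin{lemma}[Softening]\label{lem:soft}
Every weight $W$ satisfies
\[
\E|F_i|^2W\ \ge\ \E W+\tr(\rho_i\rho_W)\ \ge\ \E f_iW\ \ge\ \E W .
\]
Hence $Z(S,U)$ increases with $S$ and with $U$, and $1\le Z(S,U)\le N(I)$.
\end{lemma}

\begin{proof}
For the first inequality keep $t_0$ and $t_1$ in Lemma~\ref{lem:cut}. The same lemma for linear forms, applied to the eigenvectors of $\Theta_i$, gives $\E f_iW=\E W+\tr(\Theta_i\rho_W)$. For the last assertions change one factor at a time.
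\end{proof}

\begin{lemma}[Density of a product]\label{lem:density}
For $W=W_{S,U}$ we have
\[
\rho_W\succeq\frac34\sum_{i\in S}\frac{Z(S-i,U)^2}{Z(S,U)}\,\Theta_i .
\]
\end{lemma}

\begin{proof}
Away from the null set where $W$ vanishes, each $\log|F_j|^2$ is pluriharmonic. There we have
\[
\partial_v\bar\partial_vW=W\big(\partial_v\bar\partial_v\log W+|\partial_v\log W|^2\big)\ge W\sum_{i\in S}\partial_v\bar\partial_v\log f_i .
\]
Since $|z^*\Theta_iv|^2\le(z^*\Theta_iz)(v^*\Theta_iv)$ and $f_i-z^*\Theta_iz\ge\frac34$,
\[
\partial_v\bar\partial_v\log f_i=\frac{f_i\,v^*\Theta_iv-|z^*\Theta_iv|^2}{f_i^2}\ge\frac34\,\frac{v^*\Theta_iv}{f_i^2}.
\]
Take expectations and use $\E[W/f_i^2]\ge(\E[W/f_i])^2/\E W$.
\end{proof}

\subsection{Removing the packets one at a time}

The coefficient of $\Theta_i$ in Lemma~\ref{lem:density} can be small. In that case deleting $f_i$ already gains a definite factor, and this factor pays for all pairs that contain $i$.

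\begin{lemma}[Adding the pairs]\label{lem:add}
For $i\in S$ and $j\in U$ let $0\le w_{ij}\le\tr(\Theta_i\rho_j)$. Suppose that all row and column sums of $(w_{ij})$ are at most $\epsilon$. Then
\[
\log Z(S,U)\ge\tfrac34e^{-5\epsilon}\sum_{i\in S,\,j\in U}w_{ij}.
\]
\end{lemma}

\begin{proof}
We use induction on $|U|$, for all $S$ at once. If $U$ is empty, the claim is $Z\ge1$. Otherwise fix $j\in U$ and put $U'=U-j$.

Suppose first that $Z(S,U')\ge e^{2\epsilon}Z(S-i,U')$ for some $i\in S$. Then $\log Z(S,U)\ge2\epsilon+\log Z(S-i,U')$. Row $i$ and column $j$ together sum to at most $2\epsilon$, so induction finishes this case.

If there is no such $i$, then Lemma~\ref{lem:density} gives $\rho_W\succeq\frac34e^{-4\epsilon}Z(S,U')\sum_{i\in S}\Theta_i$ for $W=W_{S,U'}$. By Lemma~\ref{lem:soft},
\[
Z(S,U)\ge Z(S,U')\Big(1+\tfrac34e^{-4\epsilon}\sum_{i\in S}w_{ij}\Big).
\]
Use $\log(1+x)\ge e^{-\epsilon}x$ for $0\le x\le\epsilon$, and apply induction to $(S,U')$.
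\end{proof}

\subsection{From densities to overlaps}

Softening lowers the large eigenvalues of a density considerably. The next lemma shows that little is lost for a pair with $N(ij)$ close to one.

\begin{lemma}\label{lem:overlap}
For $i\ne j$ we have
\[
|g_{ij}|^2\le\Big(\frac1k+N(ij)-1\Big)\big(\tr(\Theta_i\rho_j)+\tr(\Theta_j\rho_i)\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda_p$ be the nonzero eigenvalues of $\rho_i$, with orthonormal eigenvectors $v_p$. The polynomials $P_p=\lambda_p^{-1/2}\partial_{v_p}F_i$ are orthonormal, and there are at most $k$ of them. Define $\mu_q$, $v_q'$ and $Q_q$ in the same way for $F_j$. Put $x_{pq}=v_q'^*v_p$ and $s_{pq}=\langle P_p,Q_q\rangle$. Euler's identity, Bessel's inequality and \eqref{eq:tn} give
\[
kg_{ij}=\sum_{p,q}\sqrt{\lambda_p\mu_q}\,x_{pq}s_{pq},\qquad
\sum_{p,q}|s_{pq}|^2\le k,\qquad
\sum_{p,q}\lambda_p\mu_q|s_{pq}|^2=t_{k-1}(F_i,F_j)\le N(ij)-1 .
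\]
Put $\omega_{pq}=\mu_q\min(\lambda_p,\frac1{4k})+\lambda_p\min(\mu_q,\frac1{4k})$. The sum of the two traces in the lemma is $\sum_{p,q}\omega_{pq}|x_{pq}|^2$.

If one of $\lambda_p,\mu_q$ is at most $\frac1{4k}$, then $\lambda_p\mu_q/\omega_{pq}\le1$. Otherwise this quotient is $4k\lambda_p\mu_q/(\lambda_p+\mu_q)\le2k\sqrt{\lambda_p\mu_q}$. In both cases it is at most $1+k^2\lambda_p\mu_q$. The Cauchy--Schwarz inequality now gives
\[
k^2|g_{ij}|^2\le\sum_{p,q}\omega_{pq}|x_{pq}|^2\cdot\sum_{p,q}(1+k^2\lambda_p\mu_q)|s_{pq}|^2 ,
\]
and the last sum is at most $k+k^2(N(ij)-1)$.
\end{proof}

\begin{example}
Both traces are needed. In Example~\ref{ex:leaves} with $\varepsilon\le\frac1{2k}$, softening a leaf gives $\tr(\Theta_j\rho_0)=k^2\varepsilon^2$. Softening the center only gives $\tr(\Theta_0\rho_j)=\varepsilon^2/4$.
\end{example}

\begin{proposition}[Small overlaps]\label{prop:small}
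Let $K>0$ satisfy $K(\frac1k+N(ij)-1)\le1$ for all $i\ne j$. Then
\[
\log N(I)\ge\frac{3K}{16}\,e^{-5K\sigma}\sum_{i<j}|g_{ij}|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:overlap} we can write $K|g_{ij}|^2=w_{ij}+w_{ji}$ with $0\le w_{ij}\le\tr(\Theta_i\rho_j)$ for all $i\ne j$. The row and column sums are at most $K\sigma$. Choose a subset $S\subset I$ uniformly at random and put $U=I\setminus S$. A given ordered pair lies in $S\times U$ with probability $\frac14$. Apply Lemmas~\ref{lem:soft} and~\ref{lem:add}, and average over $S$.
\end{proof}

\section{A smallest counterexample}\label{sec:minimal}

\subsection{What a cut can gain}

Suppose that $|I|\ge2$ and $N(I)\le H(I)$, while $N(J)\ge H(J)$ for every proper subset $J$. Let $h$ be the largest of the ratios $H(J)/H(J-i)$ for $i\in J\subset I$. Lemma~\ref{lem:delete} gives
\begin{equation}\label{eq:h}
1\le h\le1+r^2,\qquad\text{and}\qquad h\le1+\frac{r\delta}{1-r}\quad\text{if }r<1 .
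\end{equation}

\begin{lemma}[Three constraints]\label{lem:constraints}
In this situation $N(J)\le h^{|J|}$ for all $J\subset I$, and
\[
1+y\le h^2,\qquad(1-\hat r^2)(1+y)\le h .
\]
\end{lemma}

\begin{proof}
Put $q_J=H(I\setminus J)/H(I)$. For nonempty $J$, \eqref{eq:lieb} gives
\[
N(J)\le\frac{N(I)}{N(I\setminus J)}\le\frac1{q_J}\le h^{|J|}.
\]
With Lemma~\ref{lem:pair} we get $h^{-2}\le q_{\{i,j\}}\le(1+b|g_{ij}|^2)^{-1}$ for all $i\ne j$. Insert the upper bound in Lemma~\ref{lem:delete}(a) for $J=I$. This yields $1-q_{\{i\}}\le\hat r^2$ for every $i$. Now choose $i\ne j$ with $|g_{ij}|=\delta$. Then $h^{-2}\le(1+y)^{-1}$ and
\[
1-\hat r^2\le q_{\{i\}}\le h\,q_{\{i,j\}}\le\frac h{1+y}.\qedhere
\]
\end{proof}

\subsection{Shrinking the overlaps}

Lemma~\ref{lem:rows} bounds the row sums in terms of $h$, and \eqref{eq:h} bounds $h$ in terms of the row sums. For $k\ge10$ each passage around this circle improves the bounds.

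\begin{lemma}\label{lem:shrink}
If in addition $k\ge10$, then $r<0.24$, $\delta<0.01$ and $h<1.004$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constraints} we may use Lemma~\ref{lem:rows}. Its part (a) and \eqref{eq:h} give $h\le1+(1.01\,k\,h^{1/k}-1)^2$. Thus $h^{1/k}<1.76<286^{1/10}$ by Lemma~\ref{lem:ink}(c).

Suppose that $\hat r^2\le1-1/\Lambda$ with $1\le\Lambda\le11$. Then $y\le\Lambda h$ by Lemma~\ref{lem:constraints}. Lemma~\ref{lem:rows}(c), with $h_0=h$ and $y_0=\Lambda h$, gives
\[
h\le1+r^2\le1+\Lambda\,\phi(1/\Lambda)^2\,h .
\]
We use this twice, each time bounding $\hat r$ by Lemma~\ref{lem:rows}(b). In both tables below, a computed entry is a strict upper bound for the quantity above it.
\[
\begin{array}{c|cccc}
h_0&\phi(h_0/11)&\Lambda&\Lambda\phi(1/\Lambda)^2&h\\\hline
286&0.8436&3.47&0.962&27\\
27&0.66&1.78&0.5681&2.32
\end{array}
\]
(The value of $\Lambda$ is a choice.) Now $\hat r\le\phi(2.32/11)<0.51$, so $1+y\le2.32/(1-0.51^2)<3.14$.

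From here on, take bounds $h\le h_0$ and $y\le y_0$. Lemma~\ref{lem:rows}(c) bounds $r$, and $\delta\le\sqrt{y_0/1023}$. The second inequality in \eqref{eq:h} then bounds $h$, and $y\le h^2-1$ supplies the next $y_0$.
\[
\begin{array}{cc|ccc}
h_0&y_0&r&\delta&h\\\hline
2.32&2.14&0.89&0.046&1.38\\
1.38&0.91&0.6&0.03&1.045\\
1.045&0.093&0.24&0.01&1.004
\end{array}
\]
The last row is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dictionary} it suffices to rule out packets that are not separated and satisfy $N(I)\le H(I)$. Take such a family with $|I|$ minimal. Then $|I|\ge2$. Separated families have $N=H$, so $N(J)\ge H(J)$ for all proper subsets $J$. Hence Lemmas~\ref{lem:constraints} and~\ref{lem:shrink} apply. They give $N(ij)\le h^2<1.01$ and $\sigma\le r\delta<0.0024$.

We may therefore take $K=9$ in Proposition~\ref{prop:small}. Note that $\frac{27}{16}e^{-0.108}>\frac32$ and $\frac1{1-r}<\frac43$. Together with \eqref{eq:Hsmall} we obtain
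\[
\frac32\sum_{i<j}|g_{ij}|^2\le\log N(I)\le\log H(I)\le\frac43\sum_{i<j}|g_{ij}|^2 .
\]
So all overlaps with $i\ne j$ vanish and $N(I)=1$. By \eqref{eq:lieb}, $N(ij)=1$ for every pair. Lemma~\ref{lem:pair} shows that the packets are separated, a contradiction.
\end{proof}

\section{Blocks of size below ten}\label{sec:limits}

\subsection{Damping the overlaps}

With the constants for $k=9$, our first bound for $\hat r$ exceeds one, and the last inequality of Lemma~\ref{lem:constraints} says nothing. The method still works if the overlaps in $H$ are damped by a fixed factor.

\begin{proposition}
Let $3\le k\le9$ and let $m$ be arbitrary. Let $G'$ be obtained from $G$ by dividing the off-diagonal entries by $100$. Then $\per A\ge\per G'$.
\end{proposition}

\begin{proof}
Pass to packets as in Lemma~\ref{lem:dictionary}. The damped overlap matrix is positive semidefinite with unit diagonal. Write $H'$ for its principal permanents and $r'=r/100$. Take a smallest family with $N(I)<H'(I)$. As in Lemma~\ref{lem:constraints}, $N(J)\le h^{|J|}$ for all $J$, with $h=1+r'^2$.

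By Lemmas~\ref{lem:star} and~\ref{lem:ink}(a), the $n$th largest of the numbers $|g_{ij}|^{2/k}$ in a row is at most $10h^{1/3}/n$. Therefore
\[
r\le\int_0^\infty\min\big(1,(10h^{1/3}/x)^{3/2}\big)\,dx=30h^{1/3}.
\]
Thus $r'\le0.3(1+r'^2)^{1/3}$, which forces $r'<0.31$. It follows that $N(ij)\le h^2<1.21$ and $\sigma\le r<31$. Proposition~\ref{prop:small} with $K=1/200$ gives $\log N(I)\ge4\cdot10^{-4}\sum_{i<j}|g_{ij}|^2$. On the other hand, \eqref{eq:Hsmall} gives $\log H'(I)\le2\cdot10^{-4}\sum_{i<j}|g_{ij}|^2$. This is a contradiction.
\end{proof}

For $k=2$ the corresponding integral diverges, and by Example~\ref{ex:chollet} any proof of that case must contain Chollet's inequality. For $2\le k\le9$ and general $m$ we leave Marcus's conjecture open.

\appendix

\section{Scalar estimates}\label{sec:scalar}

\subsection{A piecewise linear majorant}

\begin{lemma}\label{lem:majorant}
There are $\nu_1,\nu_2,\ldots\ge0$ with $\sum_l\nu_le^{l-1}<1.0166$ such that $\chi(u)=\sum_{l\ge1}\nu_l(l-u)_+$ satisfies
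\[
\chi(u)\ge\min(1,e^{-ku/2})\qquad\text{and}\qquad\chi(u)\ge(1+e^{ku}/11)^{-1/2}
\]
for all real $u$ and all $k\ge10$.
\end{lemma}

\begin{proof}
Put $\chi_0=1$ and $\chi_l=\sqrt{11}\,e^{-5l}$ for $l\ge1$. Let $\nu_l=\chi_{l-1}-2\chi_l+\chi_{l+1}>0$. Then $\chi$ interpolates the values $\chi_l$ linearly on $[0,\infty)$, and $\chi\ge1$ on $(-\infty,0]$. Moreover,
\[
\sum_{l\ge1}\nu_le^{l-1}=1+(e-2)\chi_1+\frac{(e-1)^2\chi_2}{1-e^{-4}}=1.01650\ldots
\]

It remains to treat $u\ge0$, where we may take $k=10$. The first inequality follows from the convexity of $e^{-5u}$. For the second, the convex function $\sqrt{11}\,e^{-5u}$ dominates the right side. It agrees with $\chi$ at the positive integers and is less than $\frac23\le\chi(\frac13)$ at $u=\frac13$. This settles $u\ge\frac13$.

On $[0,\frac13]$ we have $(2-u)/(1-u)^2\le2e^{1.9u}$, because the left side is log-convex and the inequality holds at both ends. Also $e^{8.1u}\ge8.1\,e\,u\ge22u$. Hence
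\[
(1-u)^{-2}-1=\frac{u(2-u)}{(1-u)^2}\le2ue^{1.9u}\le\frac{e^{10u}}{11},
\]
and so $(1+e^{10u}/11)^{-1/2}\le1-u\le\chi(u)$.
\end{proof}

\subsection{Dependence on the block size}

\begin{lemma}\label{lem:ink}
The following hold.
\begin{enumerate}
\item $C_k<0.993k$ for $k\ge10$, and $C_k<10$ for $3\le k\le9$.
\item For $a\ge1$ and $x\ge1/11$, the number $(2.02\,a\,k\,x^{1/k}-1)/\sqrt{2^k-1}$ decreases with $k\ge10$.
\item If $k\ge10$ and $x\ge1.76$, then $x^k>1+(1.01kx-1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $(k!)^{1/k}/k$ is the geometric mean of the decreasing sequence $(1-1/j)^{j-1}$, $1\le j\le k$, whose first term is one. So $C_k/k$ decreases, and $C_{10}=9.9295\ldots$. Among $C_3,\dots,C_9$ the largest is $C_9=9.25\ldots$.

(b) Passing from $k$ to $k+1$ multiplies $kx^{1/k}$ by at most $1.1\cdot11^{1/110}<1.125$. Since $2.02\,a\,k\,x^{1/k}>15$, the numerator grows by a factor less than $1.14$. The denominator grows by a factor greater than $\sqrt2$.

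(c) At $k=10$ and $x=1.76$ the two sides are $285.1\ldots$ and $282.4\ldots$. The logarithm of their ratio has derivative at least $k/x-2.02k/(1.01kx-1)$ in $x$, and at least $\log x-2.02x/(1.01kx-1)$ in $k$. Both are positive in the stated range.
\end{proof}

\end{document}
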